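\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ccp}{\mathbf{ccp}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Sol}{\mathit{Sol}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}

\title{Finite axiomatizations of comparative conditional probability and independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic of comparative conditional probability has one primitive: ``$\alpha$ given $\beta$ is at least as probable as $\gamma$ given $\delta$''. Earlier treatments need richness assumptions, infinite families of conditions, or a language with arithmetic. We give a finite complete axiomatization in the original language. It consists of axioms in the style of Koopman and one rule that introduces a fresh atom, and it covers both Popper functions and ordinary measures. With further rules of this kind we axiomatize the partial orders induced by sets of measures. More generally, every language with finitely many polynomially defined primitives that expresses independence has a finite complete axiomatization with one fresh-atom rule. This includes the language of independence alone. In contrast, none of these logics is axiomatized by finitely many ordinary schemata and rules.
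\end{abstract}

\section{Introduction}

Comparative conditional probability describes uncertainty without numbers. The formula $(\alpha\mid\beta)\succeq(\gamma\mid\delta)$ says that $\alpha$ is at least as probable on evidence $\beta$ as $\gamma$ is on evidence $\delta$. It can express that one event confirms another, that two events are independent, and that one observation supports a hypothesis better than another does. Koopman proposed axioms for this relation in 1940~\cite{Koopman}. We consider the problem of finding a finite calculus that derives exactly those laws of the relation that hold for numerical probability.

For unconditional comparisons the problem is well understood. The obvious axioms are insufficient~\cite{KPS}, an infinite family of cancellation conditions is sufficient~\cite{KPS,Scott}, and no finite set of schemata will do~\cite{IIMM}. Burgess replaced the cancellation conditions by one rule with a fresh atom~\cite{Burgess}. All of this rests on linear algebra, whereas conditional comparisons involve products.

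For conditional comparisons, Koopman~\cite{Koopman} and Hawthorne~\cite{Hawthorne} assume arbitrarily fine equiprobable partitions. Luce~\cite{Luce} and Krantz et al.~\cite{KLST} assume solvability and an Archimedean axiom. Domotor~\cite{Domotor} uses an infinite family of conditions, and Suppes and Zanotti~\cite{SZ} compare integer-valued random variables instead of events. Complete logics are known once arithmetic is added to the language~\cite{FHM,IIMM}. The closest work is that of Ibeling, Icard, Mierzewski and Moss\'e~\cite{IIMM}. They study the languages from unconditional comparison up to full polynomial arithmetic, and determine finite axiomatizability at both ends. In between are conditional comparison, comparison of products, confirmation, and independence. To our knowledge, no finite complete calculus has been given for these languages, and it has not been decided whether finitely many schemata could suffice.

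We answer both questions. Our method comes from van Ditmarsch and French~\cite{vDF}, who give a finitary axiomatization of quantification over Boolean announcements. They expand a model to its \emph{Boolean closure}, in which the old formulas keep their truth values and every witness for the quantifier is named by a new atom. One premiss about a fresh atom can then replace infinitely many premisses. We construct a closure of a probability model in which new atoms cut every event in every required proportion. A rule about a fresh atom then replaces the infinitely many polynomial conditions. The results are as follows.

\begin{quote}\emph{Comparative conditional probability has a \textbf{finite complete axiomatization}} (Theorem~\ref{thm.main}).\end{quote}
There are nine specific axioms and one rule with one fresh atom. They are complete for Popper functions, where conditioning on a null event may be informative. A tenth axiom gives completeness for ordinary measures.

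\begin{quote}\emph{So does comparative conditional probability over \textbf{sets of measures}} (Theorem~\ref{thm.credal}).\end{quote}
Here the order may be partial, as Koopman intended. For unconditional comparisons such orders are characterized by an infinite family of conditions~\cite{AL}. In our calculus a fresh atom may also name a subset of the set of measures. Conditioning on it then acts like a Boolean announcement.

\begin{quote}\emph{So does \textbf{every} language with finitely many polynomial primitives that expresses independence} (Theorem~\ref{thm.general}).\end{quote}
This covers all the intermediate languages above. It also covers independence as the only primitive, a notion usually axiomatized together with an order~\cite{Domotor,Fine}.

\begin{quote}\emph{\textbf{None} of these logics is axiomatized by finitely many ordinary schemata and rules} (Theorem~\ref{thm.neg}).\end{quote}
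This holds even for rules that merely preserve validity.

As an application, consider conditional independence of random variables. Its laws have no finite characterization by implications~\cite{Studeny}, and the implication problem is undecidable if the finite ranges of the variables are not specified~\cite{Li}. We obtain one finite calculus that derives every valid implication once the ranges are specified, whatever their sizes and the number of variables (Corollary~\ref{cor.ci}).

Several other ingredients have precedents. Fresh-atom rules were used by Gabbay~\cite{Gabbay}, and their relation to $\forall\exists$-sentences is developed in~\cite{BBSV}. Our multiplication axiom is a form of Koopman's composition axiom, and the hypothesis of our rule is a form of solvability~\cite{Luce,KLST}. Narens studied measurement in non-Archimedean fields~\cite{Narens}, and a field is recovered from its unit interval in many-valued logic~\cite{Montagna}. The use of ultrafilters for sets of measures imitates sheaf representations of rings~\cite{Pierce}. The negative result uses structures that are representable only locally, a method going back to Scott and Suppes~\cite{SS}.

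Section~\ref{sec.logic} defines the logics and Section~\ref{sec.sem} constructs the closure. Section~\ref{sec.expr} determines what can be expressed with and without auxiliary events. Section~\ref{sec.ax} proves the four theorems.

\section{Logics of conditional probability and independence}\label{sec.logic}

Fix a countably infinite set of atoms. \emph{Booleans} $\alpha,\beta,\dots$ are built from atoms, $\top$ and $\bot$ with the propositional connectives. We write $\alpha\equiv\beta$ for propositional equivalence, and call $\alpha,\beta$ \emph{disjoint} if $\alpha\wedge\beta\equiv\bot$. The \emph{cells} of $\alpha_1,\dots,\alpha_k$ are the $2^k$ conjunctions that contain one of $\alpha_i,\neg\alpha_i$ for each $i$.

\subsection{Syntax}

\begin{defi}[Language]
A $k$-ary \emph{primitive} is a symbol $R$ together with a \emph{defining condition}. This is a Boolean combination of inequalities $f\geq0$, where the $f$ are rational polynomials in $2^k$ unknowns. A \emph{signature} $\sigma$ is a finite set of primitives. Its \emph{basic formulas} are the expressions $R(\alpha_1,\dots,\alpha_k)$ with $R\in\sigma$. Its \emph{formulas} are the propositional combinations of basic formulas, including the two truth constants.

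The \emph{comparative language} has a single four-place symbol, with basic formulas written $(\alpha\mid\beta)\succeq(\gamma\mid\delta)$.
\end{defi}

Expressions $(\alpha\mid\beta)$ are \emph{terms}, denoted $s,t,u$. We abbreviate
\[ s\approx t:=(s\succeq t)\wedge(t\succeq s),\quad \zero:=(\bot\mid\top),\quad \one:=(\top\mid\top),\quad N(\gamma):=\zero\succeq(\bot\mid\gamma). \]
A \emph{schema} is like a formula, but has variables $x,y,\dots$ for Booleans in place of atoms.

\subsection{Structures}

Let $F$ be an ordered field with unit interval $[0,1]_F$. A \emph{measure} is a map $\mu$ from Booleans to $[0,1]_F$ that respects $\equiv$, is additive on disjoint Booleans, and has $\mu(\top)=1$.

\begin{defi}[Model]
An \emph{$F$-model} is a map $P$ from pairs of Booleans to $[0,1]_F$ that respects $\equiv$ and satisfies the following.
\begin{itemize}
\item[(M1)] For each $\gamma$, either $P(\cdot\mid\gamma)$ is a measure with $P(\gamma\mid\gamma)=1$, or it is constantly $1$. We call $\gamma$ \emph{normal} in the first case and \emph{abnormal} in the second. The Boolean $\top$ is normal.
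\item[(M2)] $P(\alpha\wedge\beta\mid\gamma)=P(\beta\mid\gamma)\,P(\alpha\mid\beta\wedge\gamma)$.
\end{itemize}
It is \emph{Kolmogorov} if every $\gamma$ with $P(\gamma\mid\top)=0$ is abnormal. It is \emph{rich} if for every normal $\gamma$, every $\beta$, and every $x\in F$ with $0\leq x\leq P(\beta\mid\gamma)$, there is an $\alpha$ with $P(\alpha\wedge\beta\mid\gamma)=x$.

A \emph{model} is an $F$-model for a subfield $F$ of $\R$. A \emph{credal set} is a non-empty set of Kolmogorov models.
\end{defi}

Models are also known as Popper functions. A Kolmogorov $F$-model is determined by the measure $\mu=P(\cdot\mid\top)$: we have $P(\alpha\mid\beta)=\mu(\alpha\wedge\beta)/\mu(\beta)$ if $\mu(\beta)>0$, and $P(\alpha\mid\beta)=1$ otherwise. Every measure arises in this way, and we identify the two.

\subsection{Semantics}

\begin{defi}[Semantics]
In an $F$-model, $(\alpha\mid\beta)\succeq(\gamma\mid\delta)$ is true iff $P(\alpha\mid\beta)\geq P(\gamma\mid\delta)$. In a credal set it is true iff it is true in every member. In a Kolmogorov $F$-model, $R(\alpha_1,\dots,\alpha_k)$ is true iff the measures of the cells of $\alpha_1,\dots,\alpha_k$ satisfy the defining condition of $R$. In each case the connectives are evaluated classically from the truth values of the basic formulas.
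\end{defi}

The comparative language thus has three logics: the formulas valid on models, on Kolmogorov models, and on credal sets. The \emph{logic of $\sigma$} consists of the $\sigma$-formulas valid on Kolmogorov models. Validity always concerns real probabilities. On Kolmogorov $F$-models $\succeq$ is itself a primitive, as one sees by treating null conditions separately and clearing denominators.

A signature \emph{expresses independence} if it has a schema $I(x,y)$ that holds in a Kolmogorov model exactly when $\mu(x\wedge y)=\mu(x)\mu(y)$. For $\succeq$ we can take $(\zero\succeq(y\mid\top))\vee((x\mid y)\approx(x\mid\top))$. Other examples are the signatures containing one of the following primitives:
\begin{center}
\begin{tabular}{ll}
independence & $\mu(x\wedge y)=\mu(x)\mu(y)$\\
confirmation & $\mu(x\wedge y)\geq\mu(x)\mu(y)$\\
comparison of products & $\mu(x)\mu(y)\geq\mu(x')\mu(y')$\\
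conditional independence & $\mu(x\wedge y\wedge z)\mu(z)=\mu(x\wedge z)\mu(y\wedge z)$
\end{tabular}
\end{center}

An \emph{assignment} gives truth values to the basic formulas of a language, in a way that respects $\equiv$ in the arguments. Each $F$-model and each credal set induces an assignment. In the metalanguage we also use first-order formulas built from schemata. They are interpreted in assignments, with quantifiers ranging over all Booleans.

\section{Semantic results}\label{sec.sem}

\subsection{Substitution and transfer}

Let $\rho$ substitute Booleans for atoms, and let $P^\rho(\alpha\mid\beta)=P(\alpha\rho\mid\beta\rho)$. If $P$ is a model, or a Kolmogorov model, then so is $P^\rho$. Moreover, $\phi$ is true in $P^\rho$ iff $\phi\rho$ is true in $P$. The same holds for credal sets, with $\rho$ applied to every member.

We use two classical facts. Every ordered field embeds in a real closed field, and all real closed fields satisfy the same first-order sentences~\cite{Tarski}.

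\begin{lem}\label{lem.transfer}
Given an $F$-model and finitely many basic formulas, there is a real-valued model that gives these formulas the same truth values. If the former is Kolmogorov, so is the latter.
\end{lem}
\begin{proof}
Let $Q$ be the set of atoms in the formulas. Take one unknown $P(\alpha\mid\beta)$ for each pair of Booleans over $Q$, up to $\equiv$. Conditions (M1) and (M2), the Kolmogorov condition if it applies, and the required truth values form a finite Boolean combination of rational polynomial inequalities. It has a solution in $F$, hence in a real closed field, hence in $\R$. Extend the real solution to all Booleans by substituting $\bot$ for the atoms outside $Q$.
\end{proof}

In particular, a schema that expresses independence does so over every ordered field.

\subsection{Closure}

The Boolean closure of~\cite{vDF} adds a name for every Boolean definable set of states. The witnesses that we need may not exist in the given model. We therefore first take its product with an interval, and then add the names.

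\begin{defi}[Closure]
Let $P$ be a model and $Q$ a finite set of atoms, with set of cells $C$. Let $F\subseteq\R$ be the countable field generated by the values of $P$ on Booleans over $Q$. Index the atoms outside $Q$ bijectively as $p_r$, for $r\in[0,1]_F$.

Interpret Booleans as subsets of $C\times[0,1)$: an atom $q\in Q$ holds at $(c,z)$ iff $c$ implies $q$, and $p_r$ holds at $(c,z)$ iff $z<r$. Let $\ell_c(\delta)\in F$ be the total length of the section of $\delta$ at $c$. Let $\delta^*$ be the disjunction of the cells $c$ with $\ell_c(\delta)>0$. For normal $\eta$ over $Q$ put
\[ m_\eta(\delta)=\sum_{c\in C}P(c\mid\eta)\,\ell_c(\delta). \]
The \emph{closure} $\ddot P$ of $P$ over $Q$ is given by $\ddot P(\alpha\mid\gamma)=m_{\gamma^*}(\alpha\wedge\gamma)/m_{\gamma^*}(\gamma)$ if $\gamma^*$ is normal in $P$, and $\ddot P(\alpha\mid\gamma)=1$ otherwise.
\end{defi}

The denominator is positive, because $P(\gamma^*\mid\gamma^*)=1$.

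\begin{lem}\label{lem.closure}
The closure $\ddot P$ is a rich $F$-model that agrees with $P$ on Booleans over $Q$. If $P$ is Kolmogorov, so is $\ddot P$.
\end{lem}
\begin{proof}
Condition (M1) is immediate, and $\gamma$ is normal in $\ddot P$ iff $\gamma^*$ is normal in $P$. If $\gamma$ is over $Q$, then $\gamma^*\equiv\gamma$ and each $\ell_c(\gamma)$ is $0$ or $1$. This gives the agreement with $P$.

For (M2) let $\eta=(\beta\wedge\gamma)^*$. As $\eta$ implies $\gamma^*$, (M2) for $P$ gives
\[ P(\xi\mid\gamma^*)=P(\eta\mid\gamma^*)\,P(\xi\mid\eta)\quad\text{whenever $\xi$ implies $\eta$.} \]
First take $\xi=\bot$. If $\gamma^*$ is abnormal, it follows that $\eta$ is abnormal, and both sides of (M2) for $\ddot P$ are $1$. If $\gamma^*$ is normal and $\eta$ is not, it follows that $P(\eta\mid\gamma^*)=0$, and both sides are $0$. If both are normal, take for $\xi$ the cells in $\eta$. We get $m_{\gamma^*}(\delta)=P(\eta\mid\gamma^*)\,m_\eta(\delta)$ for every $\delta$ that implies $\beta\wedge\gamma$. Therefore
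\[ \frac{m_{\gamma^*}(\alpha\wedge\beta\wedge\gamma)}{m_{\gamma^*}(\gamma)}
=\frac{m_{\gamma^*}(\beta\wedge\gamma)}{m_{\gamma^*}(\gamma)}\cdot\frac{m_\eta(\alpha\wedge\beta\wedge\gamma)}{m_\eta(\beta\wedge\gamma)}, \]
which is (M2).

For richness let $\gamma$ be normal. The map $r\mapsto\ddot P(p_r\wedge\beta\mid\gamma)$ is the restriction of a continuous piecewise linear function with breakpoints and coefficients in $F$. It runs from $0$ to $\ddot P(\beta\mid\gamma)$. So it takes every intermediate value in $F$ at some $r\in F$.

Finally, if $\ddot P(\gamma\mid\top)=0$, then $P(\gamma^*\mid\top)=0$. If $P$ is Kolmogorov, $\gamma^*$ is then abnormal.
\end{proof}

Call a credal set \emph{closed} if it consists of finitely many measures $\mu_1,\dots,\mu_k$, each rich over some subfield of $\R$, and there are atoms $n_1,\dots,n_k$ with $\mu_i(n_i)=1$ and $\mu_i(n_j)=0$ for $j\neq i$. The atom $n_i$ is a name for $\mu_i$.

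\begin{cor}\label{cor.closed}
A formula that is false in some credal set is false in a closed one.
\end{cor}
\begin{proof}
Keep a finite non-empty subset $\{\mu_1,\dots,\mu_k\}$ that contains a counterexample to each false basic subformula. Choose atoms $n_1,\dots,n_k$ not in the formula. Modify $\mu_i$ by substituting $\top$ for $n_i$ and $\bot$ for the other $n_j$. Then take the closure of each member over the $n_j$ and the atoms of the formula.
\end{proof}

\section{Expressivity}\label{sec.expr}

We show that independence defines every primitive if auxiliary events are allowed, and that a single basic formula distinguishes very little. The first fact is used for Theorem~\ref{thm.general} and the second for Theorem~\ref{thm.neg}.

A condition on a measure and Booleans $\bar x$ is \emph{existential in $\sigma$} if there is a $\sigma$-schema $\theta$ such that the condition is equivalent to $\exists\bar y\,\theta(\bar x,\bar y)$ in all rich Kolmogorov $F$-models, for all $F$. Such conditions are closed under conjunction, disjunction, existential quantification, and substitution of Boolean combinations for variables.

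\begin{prop}\label{prop.def}
If $\sigma$ expresses independence, then every primitive and its negation are existential in $\sigma$.
\end{prop}
\begin{proof}
By richness we can cut off any fraction in $[0,1]_F$ from any Boolean. We show in turn that six conditions are existential.
\begin{enumerate}
\item $\mu(x)=\frac12$ iff $\exists y\,(\neg I(y,y)\wedge I(x,y)\wedge I(x\leftrightarrow y,y))$.

The first conjunct says that $0<\mu(y)<1$. Given the second, $x\leftrightarrow y$ has probability $\mu(x)$ conditional on $y$, and $1-\mu(x)$ conditional on $\neg y$. The third says that these are equal. For the converse let $y$ consist of half of $x$ and half of $\neg x$.
\item $\mu(x)>0$ iff $\exists y\,\neg I(x\wedge y,x\wedge y)$.
\item $\mu(x)\geq\mu(y)$ iff there are $z,u,v$ with $\mu(a\wedge u)=\frac12$ and $\mu(b\vee v)=\frac12$, where
\[ a=(x\wedge\neg y)\vee(z\wedge(x\leftrightarrow y)),\qquad b=(y\wedge\neg x)\vee(z\wedge(x\leftrightarrow y)). \]
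Indeed, $u$ and $v$ exist iff $\mu(a)\geq\frac12\geq\mu(b)$. We always have $\mu(a)-\mu(b)=\mu(x)-\mu(y)$, and $\mu(a)+\mu(b)=1$ if $z$ is half of $x\leftrightarrow y$. It follows that equality of measure is existential too.
\item $\mu(x)>\mu(y)$ iff there is $z$ with $\mu(x\wedge z)\geq\mu(y)$ and $\mu(x\wedge\neg z)>0$.
\item $\mu(z)=\mu(x)\mu(y)$ iff there is $u$ with $I(u,x)$, $\mu(u)=\mu(y)$ and $\mu(u\wedge x)=\mu(z)$. To find $u$, take the fraction $\mu(y)$ of both $x$ and $\neg x$.
\item $\mu(z)=\frac12(\mu(x)+\mu(y))$ iff there is $u$ with $\mu(u)=\frac12$, $I(u,x)$, $I(u,y)$ and $\mu(z)=\mu((u\wedge x)\vee(\neg u\wedge y))$. To find $u$, take half of each cell of $x,y$.
\end{enumerate}
Let $f$ be a rational polynomial in the measures of cells. For some $d$, a positive multiple of $f$ has the form $g-h$, where each of $g,h$ is the mean of $2^d$ expressions that are $0$, $1$, or products of unknowns. So $g$ and $h$ are computed by binary products and binary means. All intermediate values lie in $[0,1]_F$, and by richness they are measures of Booleans. By items 3--6, both $f\geq0$ and $f<0$ are existential. A primitive and its negation are positive combinations of such conditions.
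\end{proof}

\begin{prop}\label{prop.family}
Let the primitives of $\sigma$ have arity at most $k$, let $m=4^k$, and let $n\geq m$. There are Booleans $\alpha_1,\dots,\alpha_{2n}$, exactly $n$ of which hold under each valuation, an atom $q$, and real measures $\mu_2,\dots,\mu_{2n}$ such that:
\begin{enumerate}
\item in each $\mu_j$, the atom $q$ has measure $\frac12$ and is independent of each $\alpha_i$;
\item $\mu_j(\alpha_i)=\frac12$ iff $i\notin\{1,j\}$;
\item each basic $\sigma$-formula has the same truth value in all $\mu_j$, with fewer than $2m$ exceptions.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Omega$ be the set of $n$-element subsets of $\{1,\dots,2n\}$. Choose pairwise disjoint satisfiable Booleans $\omega_S$, for $S\in\Omega$, that do not contain $q$ and whose disjunction is a tautology. Put $\alpha_i=\bigvee_{S\ni i}\omega_S$. For each $S$ fix a valuation $z_S$ of the atoms other than $q$ that satisfies $\omega_S$. A probability vector $x\in\R^\Omega$ defines a measure $\hat x$: draw $z_S$ with probability $x_S$, and decide $q$ by an independent fair coin.

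Let $\chi_i\in\R^\Omega$ be the indicator of $\{S\mid i\in S\}$, and let
\[ A=\{x\mid\langle\chi_i,x\rangle=\tfrac12\text{ for all }i\},\qquad D=\{x\mid\langle\chi_i,x\rangle=0\text{ for all }i\}. \]
The affine space $A$ contains the uniform distribution. Since $\sum_i\chi_i$ is constantly $n$, the entries of each $x\in A$ sum to $1$. For $j\geq2$ choose $S$ with $1\in S$ and $j\notin S$. Let $v_j$ be $1$ at $S$, $-1$ at $(S\setminus\{1\})\cup\{j\}$, and $0$ elsewhere. We will take for $\mu_j$ the measure defined by $x+\lambda v_j$, where $x\in A$ has positive entries and $\lambda>0$ is small. Items 1 and 2 then hold. It remains to choose $x$ and $\lambda$ so that item 3 holds.

\paragraph*{Blocks.} Given a basic formula, partition $\Omega$ according to the truth values of its arguments under $z_S$, for both values of $q$. There are at most $m$ blocks. Let $\pi$ be the linear map that sends a vector to its block sums. The truth of the formula in $\hat x$ depends only on the signs of finitely many polynomials $f(x)$, each of which is a function of $\pi(x)$. As $\Omega$ and $\sigma$ are finite, only finitely many pairs $(f,\pi)$ arise from all basic formulas together.

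\paragraph*{Exceptions.} We claim that for each $\pi$ there is a set $J$ of fewer than $2m$ indices such that $\pi(v_l-v_j)\in\pi(D)$ for all $j,l\geq2$ outside $J$.

Let $W$ be the space of those $a\in\R^{2n}$ for which $g_a=\sum_ia_i\chi_i$ is constant on blocks. For $a\in W$ the function $g_a(S)=\sum_{i\in S}a_i$ has at most $m$ values. Suppose there were $m$ disjoint pairs $\{i,i'\}$ with $a_i<a_{i'}$. Form $S$ from the lower member of each pair and $n-m$ indices outside the pairs. Exchanging lower for higher members one at a time gives $m+1$ values, which is impossible. So a maximal family of such pairs covers fewer than $2m$ indices, and $a$ is constant on the remaining indices.

Thus $W$ is covered by the finitely many subspaces $\{a\mid a\text{ is constant outside }J\}$ with $|J|<2m$. Being a real vector space, it lies in one of them. Fix that $J$. A linear functional on block sums that vanishes on $\pi(D)$ corresponds to a vector in $D^\perp$ that is constant on blocks, that is, to some $g_a$ with $a\in W$. For $j,l\notin J$ we have $\langle g_a,v_l-v_j\rangle=a_j-a_l=0$. This proves the claim.

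\paragraph*{Signs.} Write $f(x+\lambda v_j)=\sum_df_{j,d}(x)\lambda^d$. There are finitely many polynomials $f_{j,d}$. Choose a positive $x\in A$ that is not a zero of any of those that do not vanish identically on $A$.

Let $j,l\notin J$, and take $u\in D$ with $\pi(v_l)=\pi(v_j+u)$. Then
\[ f(x+\lambda v_l)=\sum_df_{j,d}(x+\lambda u)\,\lambda^d,\qquad\text{where }x+\lambda u\in A. \]
If all $f_{j,d}$ vanish on $A$, then $f(x+\lambda v_j)=f(x+\lambda v_l)=0$. Otherwise let $d$ be least such that $f_{j,d}$ does not vanish on $A$. Both values are then $\lambda^d(f_{j,d}(x)+O(\lambda))$, so they have the same sign for small $\lambda>0$. One $\lambda$ serves for all of the finitely many cases.
\end{proof}

\section{Axiomatization}\label{sec.ax}

\subsection{Rules with fresh atoms}

All our calculi contain the \emph{base}: the propositional tautologies, modus ponens, and the axiom $R(\bar\alpha)\leftrightarrow R(\bar\beta)$, where $\alpha_i\equiv\beta_i$ for all $i$. A schema $\theta(\bar x,\bar y)$ determines the \emph{fresh-atom rule}
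\[ \mathbf R(\theta):\quad\text{from }\ \theta(\bar\alpha,\bar p)\to\phi\ \text{ infer }\ \phi, \]
where $\bar p$ are distinct atoms that occur neither in $\bar\alpha$ nor in $\phi$. The \emph{sentence} of the rule is $\forall\bar x\exists\bar y\,\theta$. A \emph{finite calculus} adds finitely many axiom schemata and fresh-atom rules to the base.

\begin{lem}\label{lem.sound}
If the sentence of $\mathbf R(\theta)$ holds in all rich models, then the rule preserves validity on models. The same holds for rich Kolmogorov models and validity on Kolmogorov models, and for closed credal sets and validity on credal sets.
\end{lem}
\begin{proof}
Suppose that $\phi$ is not valid. By Lemma~\ref{lem.closure}, applied to the atoms of $\phi$, or by Corollary~\ref{cor.closed}, it is false in a structure of the relevant class that satisfies the sentence. Choose $\bar\beta$ such that $\theta(\bar\alpha,\bar\beta)$ is true there. The substitution of $\bar\beta$ for $\bar p$ leaves $\bar\alpha$ and $\phi$ unchanged. Applying it to the structure therefore falsifies $\theta(\bar\alpha,\bar p)\to\phi$.
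\end{proof}

\begin{lem}\label{lem.henkin}
If $\neg\phi$ is not derivable in a finite calculus, then $\phi$ is true in an assignment that satisfies all axioms of the calculus and the sentences of all its fresh-atom rules.
\end{lem}
\begin{proof}
Enumerate the pairs $(\theta_i,\bar\alpha_i)$ of a rule and a tuple of parameters for it. Put $\phi_0=\phi$ and $\phi_{i+1}=\phi_i\wedge\theta_i(\bar\alpha_i,\bar p_i)$, with $\bar p_i$ distinct atoms not in $\phi_i$ or $\bar\alpha_i$. If $\neg\phi_{i+1}$ were derivable, $\mathbf R(\theta_i)$ would give $\neg\phi_i$. So no $\neg\phi_i$ is derivable. By propositional compactness, some choice of truth values for the basic formulas satisfies all $\phi_i$ and all theorems. It respects $\equiv$ because of the base.
\end{proof}

\subsection{Comparative conditional probability}

\begin{defi}[Axiomatization $\ccp$]
The calculus $\ccp$ adds to the base the axioms
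\[\begin{array}{ll}
\mathbf{Rel}&(\alpha\mid\beta)\approx(\alpha\wedge\beta\mid\beta)\\
\mathbf{Tr}&(s\succeq t)\wedge(t\succeq u)\to s\succeq u\\
\mathbf{Lin}&(s\succeq t)\vee(t\succeq s)\\
\mathbf{Bd}&((\beta\mid\beta)\succeq s)\wedge(s\succeq\zero)\\
\mathbf{NT}&\neg(\zero\succeq\one)\\
\mathbf{Abn}&N(\gamma)\vee((\alpha\mid\gamma)\succeq\one)\\
\mathbf{Add}&N(\gamma)\wedge N(\gamma')\wedge((\alpha\mid\gamma)\approx(\alpha'\mid\gamma'))\to\\
&\quad\big((\beta\wedge\neg\alpha\mid\gamma)\succeq(\beta'\wedge\neg\alpha'\mid\gamma')\leftrightarrow(\alpha\vee\beta\mid\gamma)\succeq(\alpha'\vee\beta'\mid\gamma')\big)\\
\mathbf{Mul}&((\beta\mid\gamma)\approx(\alpha'\mid\beta'\wedge\gamma'))\wedge((\alpha\mid\beta\wedge\gamma)\approx(\beta'\mid\gamma'))\to\\
&\quad(\alpha\wedge\beta\mid\gamma)\approx(\alpha'\wedge\beta'\mid\gamma')\\
\mathbf{Zero}&\zero\succeq(\alpha\wedge\beta\mid\gamma)\leftrightarrow\big((\zero\succeq(\beta\mid\gamma))\vee(\zero\succeq(\alpha\mid\beta\wedge\gamma))\big)
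\end{array}\]
and the rule $\mathbf R(\Sol)$, with the single fresh atom $p$, where
\[ \Sol:=\ N(\gamma)\wedge((\beta\mid\gamma)\succeq s)\to(p\wedge\beta\mid\gamma)\approx s. \]
The calculus $\ccp_K$ also has the axiom $\mathbf{Kol}$: $\ \zero\succeq(\gamma\mid\top)\to(\bot\mid\gamma)\succeq\one$.
\end{defi}

The rule lets us assume, during a proof, that an event has a part of any given smaller probability. The next proposition shows that these parts suffice to construct a field.

\begin{prop}\label{prop.rep}
An assignment that satisfies the axioms of $\ccp$ and the sentence of $\mathbf R(\Sol)$ is induced by an $F$-model, for some ordered field $F$. This $F$-model is rich unless its only values are $0$ and $1$. It is Kolmogorov if the assignment satisfies $\mathbf{Kol}$.
\end{prop}
\begin{proof}
Let $V$ be the set of $\approx$-classes $[\alpha\mid\beta]$ of terms, and write $|\alpha|$ for $[\alpha\mid\top]$. By $\mathbf{Tr}$, $\mathbf{Lin}$, $\mathbf{Bd}$ and $\mathbf{NT}$, it is a linear order with least element $0=|\bot|$ and greatest element $1=|\top|\neq0$. By $\mathbf{Bd}$ and $\mathbf{Rel}$, $[\top\mid\gamma]=[\gamma\mid\gamma]=1$. Call $\gamma$ normal if $[\bot\mid\gamma]=0$. So $\top$ is normal. If $\gamma$ is not normal, then $[\cdot\mid\gamma]$ is constantly $1$ by $\mathbf{Abn}$. By $\mathbf{Zero}$ with $\alpha=\bot$ and $\gamma=\top$, every $\beta$ with $|\beta|>0$ is normal. The sentence of the rule says:
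\begin{equation}\label{eq.sub}
\text{if $\gamma$ is normal and $x\leq[\beta\mid\gamma]$, then $x=[\alpha\wedge\beta\mid\gamma]$ for some $\alpha$.}
\end{equation}
In particular, $[\cdot\mid\gamma]$ takes every value in $V$ when $\gamma$ is normal.

\paragraph*{Products.} Say that a triple $(\alpha,\beta,\gamma)$ has \emph{factors} $([\beta\mid\gamma],[\alpha\mid\beta\wedge\gamma])$ and \emph{result} $[\alpha\wedge\beta\mid\gamma]$. For $x,y>0$ some triple has factors $(x,y)$: take $\gamma=\top$ and apply (\ref{eq.sub}) twice. By $\mathbf{Mul}$, every triple with factors $(x,y)$ has the same result as every triple with factors $(y,x)$. So the result depends only on $x,y$. We denote it $xy$, and we have $xy=yx$. Put $0x=x0=0$. By $\mathbf{Zero}$, products of positive elements are positive, and for all triples
\begin{equation}\label{eq.prod}
[\alpha\wedge\beta\mid\gamma]=[\beta\mid\gamma]\,[\alpha\mid\beta\wedge\gamma].
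\end{equation}
Taking $\alpha=\top$ gives $x1=x$. Given $x,y,z>0$, choose successively $\gamma,\beta,\alpha$ with $|\gamma|=x$, $[\beta\mid\gamma]=y$ and $[\alpha\mid\beta\wedge\gamma]=z$. Expanding $|\alpha\wedge\beta\wedge\gamma|$ in two ways gives $(xy)z=x(yz)$. Also, if $x\leq y$, then $x=yz$ for some $z$: choose $|\beta|=y$ and $|\alpha\wedge\beta|=x$, and let $z=[\alpha\mid\beta]$.

\paragraph*{Sums.} If $\gamma$ is normal and $\alpha,\beta$ are disjoint, put $[\alpha\mid\gamma]\oplus[\beta\mid\gamma]=[\alpha\vee\beta\mid\gamma]$. By $\mathbf{Add}$ this is a well-defined partial operation on $V$, and
\begin{equation}\label{eq.canc}
x\oplus y\geq x\oplus y'\ \text{ iff }\ y\geq y',\quad\text{whenever both sums are defined.}
\end{equation}
It is commutative and $x\oplus0=x$. If $x\leq z$, then $z=x\oplus y$ for some $y$: choose $|\beta|=z$ and $|\alpha\wedge\beta|=x$, and let $y=|\neg\alpha\wedge\beta|$. Next, for $g\in V$ with $g>0$,
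\begin{equation}\label{eq.dist}
x\oplus y=z\ \text{ implies }\ gx\oplus gy=gz.
\end{equation}
To see this, note that $x\leq z$ by (\ref{eq.canc}). Choose $|\gamma|=g$, $[\beta\mid\gamma]=z$ and $[\alpha\wedge\beta\mid\gamma]=x$. By (\ref{eq.canc}), $[\neg\alpha\wedge\beta\mid\gamma]=y$. By (\ref{eq.prod}), the disjoint Booleans $\alpha\wedge\beta\wedge\gamma$ and $\neg\alpha\wedge\beta\wedge\gamma$ have values $gx$ and $gy$, and their disjunction has value $gz$.

If $x<z$, then $z=x\oplus y$ with $y>0$, so $gx<gz$ by (\ref{eq.canc}) and (\ref{eq.dist}). Thus multiplication by $g>0$ is strictly increasing.

\paragraph*{The field.} Suppose first that $V=\{0,1\}$. Then $1\oplus1$ is undefined by (\ref{eq.canc}). So the inclusion of $V$ in $F=\mathbb Q$ preserves order, products and all defined sums.

Otherwise take $\beta$ with $0<|\beta|<1$. Then $|\neg\beta|>0$. As $0<|\beta|^2<|\beta|$, we can split $\beta$ into two parts of positive value by (\ref{eq.sub}). This gives three pairwise disjoint Booleans of positive value. Let $e$ be the least of their values. By (\ref{eq.sub}), any $x,y,z\leq e$ are values of pairwise disjoint Booleans. Hence $(x\oplus y)\oplus z$ and $x\oplus(y\oplus z)$ are defined and equal.

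The positive elements of $V$ form a linearly ordered cancellative commutative monoid. Let $G$ be its ordered group of fractions, and $H=G\cup\{0\}$. Since $x\leq y$ implies that $y$ divides $x$ in $V$, we have $V=\{a\in H\mid a\leq1\}$. For $a,b\in H$ define
\[ a+b=(ga\oplus gb)/g,\quad\text{for any $g\in G$ such that $ga\oplus gb$ is defined.} \]
Such a $g$ exists, because finitely many elements of $H$ can be scaled below $e$ simultaneously. The choice does not matter: for two choices $g'\leq g$, apply (\ref{eq.dist}) to $g'/g\in V$. Taking $g=1$ shows that $+$ extends $\oplus$.

For $c\in G$, a factor $g$ is suitable for $ca,cb$ iff $gc$ is suitable for $a,b$. Hence $c(a+b)=ca+cb$. By scaling below $e$ we see that $+$ is associative and commutative with neutral element $0$, that $a+b\geq a+b'$ iff $b\geq b'$, and that $a\leq b$ implies $b=a+c$ for some $c$. So $H$ is a commutative semiring with cancellative addition, and it embeds in its ring $F$ of formal differences. We have $F=H\cup-H$ and $H\cap-H=\{0\}$, and all non-zero elements are invertible. Therefore $F$ is an ordered field whose order extends that of $H$, and $V=[0,1]_F$.

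\medskip
In both cases $P(\alpha\mid\beta)=[\alpha\mid\beta]$ satisfies (M1) by the definition of $\oplus$, and (M2) by (\ref{eq.prod}). It induces the given assignment. In the second case it is rich by (\ref{eq.sub}). Finally, $\mathbf{Kol}$ says that $P$ is Kolmogorov.
\end{proof}

\begin{thm}\label{thm.main}
The calculus $\ccp$ is sound and complete for models, and $\ccp_K$ is sound and complete for Kolmogorov models.
\end{thm}
\begin{proof}
In every $F$-model, $\mathbf{Mul}$ and $\mathbf{Zero}$ follow from (M2), and the other axioms of $\ccp$ from (M1) and the order of $F$. The axiom $\mathbf{Kol}$ holds in Kolmogorov $F$-models. The sentence of $\mathbf R(\Sol)$ holds in rich $F$-models, so the rule preserves validity by Lemma~\ref{lem.sound}.

If $\phi$ is not derivable, then Lemma~\ref{lem.henkin} and Proposition~\ref{prop.rep} give an $F$-model of $\neg\phi$, which is Kolmogorov in the case of $\ccp_K$. Lemma~\ref{lem.transfer} gives a real one.
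\end{proof}

\subsection{Sets of measures}

In credal sets $\mathbf{Lin}$ fails, as do the other disjunctive axioms. We replace each disjunction by a fresh atom that names the members in which the first disjunct holds.

Let $\Sh(\eps)$ be the basic formula $(\bot\mid\eps)\succeq(\neg\eps\mid\top)$. It holds in a credal set iff every member gives $\eps$ measure $0$ or $1$. We then call $\eps$ \emph{sharp}. Let $\phi^\eps$ result from $\phi$ by replacing every term $(\alpha\mid\beta)$, including $\zero$ and $\one$, by $(\alpha\mid\beta\wedge\eps)$. If $\mu(\eps)=1$ this changes no value, and if $\mu(\eps)=0$ it makes all values $1$. So for basic $B$ and sharp $\eps$:
\begin{equation}\label{eq.ann}
\text{$B^\eps$ holds in a credal set iff $B$ holds in all members with $\mu(\eps)=1$.}
\end{equation}

Each axiom that $\ccp_K$ adds to the base, except $\mathbf{NT}$, is propositionally a conjunction of clauses $A\to B$ or $A\to B\vee C$. Here $B,C$ are basic and $A$ is a possibly empty conjunction of basic formulas. Only three clauses need the second form: $\mathbf{Lin}$, $\mathbf{Abn}$, and $\mathbf{Zero}$ from left to right.

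\begin{defi}[Axiomatization $\ccp_S$]
The calculus $\ccp_S$ adds to the base the axiom $\mathbf{NT}$ and the following axioms, where $B$ in $\mathbf{S2}$ and $\mathbf{S3}$ is any basic formula.
\[\begin{array}{ll}
\mathbf{S1}&\Sh(\top)\wedge\big(\Sh(\eps)\wedge\Sh(\zeta)\to\Sh(\eps\wedge\neg\zeta)\big)\\
\mathbf{S2}&B^\bot\wedge\big(\Sh(\eps)\wedge\Sh(\zeta)\to(B^{\eps\vee\zeta}\leftrightarrow B^\eps\wedge B^\zeta)\big)\\
\mathbf{S3}&\Sh(\eps)\wedge(\zero\succeq\one)^\eps\to B^\eps\\
\mathbf{S4}&\Sh(\eps)\wedge A^\eps\to B^\eps,\quad\text{for each clause $A\to B$}
\end{array}\]
It has four rules, each with the single fresh atom $p$. One is $\mathbf R(\Sh(\eps)\to\Sol^\eps)$. The others are, for the three clauses $A\to B\vee C$,
\[ \mathbf R\big(\Sh(\eps)\wedge A^\eps\to\Sh(p)\wedge B^{\eps\wedge p}\wedge C^{\eps\wedge\neg p}\big). \]
\end{defi}

\begin{thm}\label{thm.credal}
The calculus $\ccp_S$ is sound and complete for credal sets.
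\end{thm}
\begin{proof}
Axiom $\mathbf{NT}$ is valid since credal sets are non-empty, $\mathbf{S1}$ by the meaning of $\Sh$, and $\mathbf{S2}$--$\mathbf{S4}$ by (\ref{eq.ann}). For the rules we apply Lemma~\ref{lem.sound}. Take a closed credal set with members $\mu_i$ and names $n_i$. For a clause $A\to B\vee C$, a witness for $p$ is the disjunction of the $n_i$ such that $B$ holds in $\mu_i$. For the remaining rule, choose by richness a witness $\delta_i$ for $\Sol$ in each $\mu_i$. Then $\bigvee_i(n_i\wedge\delta_i)$ is a witness in all members at once, because it differs from $\delta_i$ by a $\mu_i$-null event. With (\ref{eq.ann}) this verifies the sentence of the rule.

For completeness, suppose that $\neg\phi$ is not derivable, and take an assignment $w$ from Lemma~\ref{lem.henkin}. By $\mathbf{S1}$, the Booleans $\eps$ for which $\Sh(\eps)$ is true in $w$ form a Boolean algebra $\mathcal B$ modulo $\equiv$. For basic $B$ let
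\[ J_B=\{\eps\in\mathcal B\mid B^\eps\text{ is true in }w\}. \]
By $\mathbf{S2}$ this is an ideal. It contains $\top$ iff $B$ is true in $w$. For an ultrafilter $U$ of $\mathcal B$, let $w_U$ be the assignment in which $B$ is true iff $U$ meets $J_B$. Every basic formula true in $w$ is true in $w_U$.

If a conjunction $A$ of basic formulas is true in $w_U$, then $A^\eps$ is true in $w$ for a single $\eps\in U$. Hence $w_U$ satisfies each clause $A\to B$, by $\mathbf{S4}$. For a clause $A\to B\vee C$, the sentence of its rule gives a $\zeta\in\mathcal B$ with $\eps\wedge\zeta\in J_B$ and $\eps\wedge\neg\zeta\in J_C$. One of these is in $U$, so $w_U$ satisfies this clause too. Likewise, if the antecedent of an instance of $\Sol$ is true in $w_U$, its relativization to some $\eps\in U$ is true in $w$. A witness for $\Sol^\eps$ in $w$ is then a witness for $\Sol$ in $w_U$.

Now let $B$ be a basic formula that is false in $w$. The ideal $J_B$ is proper, so some ultrafilter $U$ misses it. By $\mathbf{S3}$, $U$ also misses $J_{\zero\succeq\one}$, so $w_U$ satisfies $\mathbf{NT}$. By Proposition~\ref{prop.rep} and Lemma~\ref{lem.transfer}, there is a Kolmogorov model $\mu_B$ that falsifies $B$ and satisfies all basic subformulas of $\phi$ that are true in $w$.

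Collect the $\mu_B$, where $B$ is $\zero\succeq\one$ or a basic subformula of $\phi$ that is false in $w$. This is a credal set that agrees with $w$ on all basic subformulas of $\phi$. So it satisfies $\phi$.
\end{proof}

\subsection{Languages that express independence}

\begin{thm}\label{thm.general}
For every signature $\sigma$ that expresses independence there is a $\sigma$-schema $\theta_\sigma$ such that the base together with $\mathbf R(\theta_\sigma)$ is sound and complete for the logic of $\sigma$.
\end{thm}
\begin{proof}
Let $T$ consist of the universal closures of the ten specific axioms of $\ccp_K$, the sentence of $\mathbf R(\Sol)$, and $\exists y\,((y\mid\top)\approx(\neg y\mid\top))$. The last sentence excludes two-valued models. By Proposition~\ref{prop.rep}, the assignments satisfying $T$ are exactly those induced by rich Kolmogorov $F$-models.

Both $\sigma$ and $\{\succeq\}$ express independence, so Proposition~\ref{prop.def} applies to both. Let $E^+,E^-$ be existential $\sigma$-definitions of $\succeq$ and of its negation. For $R\in\sigma$, let $D_R^+,D_R^-$ be existential $\succeq$-definitions of $R$ and of its negation. For a first-order $\succeq$-formula $\psi$, obtain $\psi^\sigma$ by putting $\psi$ in negation normal form and replacing positive literals by instances of $E^+$ and negative literals by instances of $E^-$. This introduces only existential quantifiers. Let $T_\sigma$ consist of:
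\begin{enumerate}
\item $\forall\bar x\,(E^+\vee E^-)$ and $\forall\bar x\,\neg(E^+\wedge E^-)$;
\item $\psi^\sigma$, for $\psi\in T$;
\item $\forall\bar x\,(R(\bar x)\to(D_R^+)^\sigma)$ and $\forall\bar x\,(\neg R(\bar x)\to(D_R^-)^\sigma)$, for $R\in\sigma$.
\end{enumerate}
Each of these finitely many sentences is equivalent to a $\forall\exists$-sentence. So their conjunction is equivalent to a single sentence $\forall\bar x\exists\bar y\,\theta_\sigma$. It holds in all rich Kolmogorov models, and Lemma~\ref{lem.sound} gives soundness.

If $\neg\phi$ is not derivable, Lemma~\ref{lem.henkin} gives an assignment $w$ that satisfies $\phi$ and $T_\sigma$. Define an assignment $w'$ for the comparative language by interpreting $\succeq$ as $E^+$ in $w$. By item 1, $\psi$ holds in $w'$ iff $\psi^\sigma$ holds in $w$. By item 2, $w'$ satisfies $T$, so it is induced by a rich Kolmogorov $F$-model. By item 3, this $F$-model gives every basic $\sigma$-formula the value it has in $w$. It therefore satisfies $\phi$, and Lemma~\ref{lem.transfer} gives a real Kolmogorov model of $\phi$.
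\end{proof}

\begin{cor}\label{cor.ci}
There is one finite calculus, with conditional independence of events as its only primitive, that derives all valid implications between conditional independence statements about random variables with specified finite ranges.
\end{cor}
\begin{proof}
Give each random variable its own atoms, and represent its values by a partition of $\top$ into satisfiable Booleans over those atoms. The real measures then induce exactly the joint distributions with the specified ranges. A conditional independence statement about tuples of variables is the finite conjunction of the corresponding statements about their values. Now apply Theorem~\ref{thm.general}.
\end{proof}

\subsection{Ordinary rules do not suffice}

An \emph{ordinary rule} has finitely many premisses, possibly none, and a conclusion. They are propositional combinations of basic schemata and of variables $X_1,X_2,\dots$ for formulas. We allow any side condition on the Booleans that are substituted, but none on the formulas. The rule is \emph{sound} if every instance with valid premisses has a valid conclusion.

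The base is generated by finitely many ordinary rules, and all our axioms are ordinary rules. A fresh-atom rule is not ordinary, because it restricts the formula $\phi$.

\begin{thm}\label{thm.neg}
No finite set of sound ordinary rules is complete for any of the three logics of the comparative language, or for the logic of any signature that expresses independence.
\end{thm}
\begin{proof}
Fix one of these logics and a finite set of sound ordinary rules. By a \emph{structure} we mean a member of the class that defines the logic. Every real measure is a structure, if necessary as a singleton credal set.

Let $b\geq2$ bound the number of basic schemata in each rule and in $I$. Apply Proposition~\ref{prop.family} with $n=mb+1$. Give each basic formula the truth value that it has in the non-exceptional $\mu_j$, and call this choice $w$. There are $2mb+1$ measures $\mu_j$, and $b$ basic formulas have at most $b(2m-1)$ exceptions in total. Hence:
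\begin{equation}\label{eq.local}
\text{on any $b$ basic formulas, $w$ agrees with at least two of the $\mu_j$.}
\end{equation}

\paragraph*{A valid formula is false under $w$.} For the comparative language take
\[ \bigwedge_{i\geq2}\big((\alpha_i\mid\top)\approx(\neg\alpha_i\mid\top)\big)\ \to\ (\alpha_1\mid\top)\approx(\neg\alpha_1\mid\top). \]
For a signature that expresses independence take
\[ \neg I(q,q)\wedge\bigwedge_{i\geq1}I(\alpha_i,q)\wedge\bigwedge_{i\geq2}I(\alpha_i\leftrightarrow q,q)\ \to\ I(\alpha_1\leftrightarrow q,q). \]
Every measure has $\sum_i\mu(\alpha_i)=n$. So if $\mu(\alpha_i)=\frac12$ for all $i\geq2$, then $\mu(\alpha_1)=\frac12$. This shows that the first formula is valid in all three logics. With item 1 in the proof of Proposition~\ref{prop.def}, it shows that the second is valid.

In both formulas, each displayed conjunct of the antecedent fails in at most one $\mu_j$, and the consequent fails in every $\mu_j$. Each of these parts contains at most $b$ basic formulas. By (\ref{eq.local}), $w$ makes the antecedent true and the consequent false.

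\paragraph*{Every derivable formula is true under $w$.} Derivable formulas are valid. So it suffices to consider an instance of a rule whose premisses are valid and true under $w$, and to show that its conclusion is true under $w$.

The basic schemata of the rule yield at most $b$ basic formulas in this instance. Call a pattern $\tau$ of truth values for them \emph{realizable} if it occurs in some structure, and identify $\tau$ with the conjunction of literals that describes it. By (\ref{eq.local}), the pattern $\tau_w$ given by $w$ is realizable.

For each realizable $\tau$ we choose truth values $t_i(\tau)$ for the variables $X_i$ that, together with $\tau$, make all premisses of the rule true. For $\tau_w$ take the values under $w$ of the formulas substituted for the $X_i$. For any other $\tau$ take their values in a structure that realizes $\tau$.

Form a second instance of the rule. Keep the Booleans, so that the side condition is still met, and substitute for $X_i$ the disjunction of those realizable $\tau$ for which $t_i(\tau)$ is true. In a structure with pattern $\tau$ this disjunction has value $t_i(\tau)$. So the premisses of the second instance are valid, and by soundness so is its conclusion. In a structure that realizes $\tau_w$, that conclusion has the same value as the original conclusion has under $w$. The latter is therefore true.
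\end{proof}

\section{Conclusions and further research}

Comparative conditional probability has a finite complete calculus over Popper functions, over measures, and over sets of measures. So does every finite polynomial signature that expresses independence. In each case soundness comes from a closure that names the required witnesses, and in no case would finitely many ordinary rules suffice.

The calculi of Theorem~\ref{thm.general} are obtained by translation. Their rule is long and introduces several atoms at once. We do not know whether independence alone has a short axiomatization in which each rule introduces one atom. It would also be of interest to allow nested comparisons for several agents, and to combine them with quantification over Boolean announcements.

\end{document}
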